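\documentclass[11pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mms}{\mathrm{MMS}}
\newcommand{\aps}{\mathrm{APS}}

\title{On MMS and APS for XOS valuations: beyond one third}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns share-based fairness for $n$ equally entitled agents with XOS valuations over indivisible goods. Feige and Grinberg showed that for large $n$ every agent can get more than $\frac{11}{40}$ of her maximin share (MMS). Li and Sun then obtained $\frac5{16}$ for every $n$. We improve both results. For every $\alpha<\frac4{11}\approx0.3636$, an $\alpha$-MMS allocation exists whenever $n$ is sufficiently large. An $\frac8{25}$-MMS allocation exists for every $n$. Both guarantees hold for the more demanding anyprice share (APS). Along the way we show that the MMS of an XOS valuation is at least $\frac4{11}$ of its APS.
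\end{abstract}

\tableofcontents

\section{Introduction}

A finite set $\M$ of indivisible items is to be divided among $n$ agents of equal entitlement. Agent $i$ has a monotone valuation $v_i$ with $v_i(\varnothing)=0$. An allocation gives the agents pairwise disjoint sets of items. Our benchmark is the maximin share of Budish~\cite{Bud11}.

\begin{definition}
The \emph{maximin share} $\mms_i$ is the maximum of $\min_j v_i(P_j)$ over all partitions $(P_1,\ldots,P_n)$ of $\M$. An allocation is \emph{$\alpha$-MMS} if each agent $i$ gets value at least $\alpha\cdot\mms_i$.
\end{definition}

\begin{definition}
A valuation is \emph{XOS} if it is the pointwise maximum of finitely many nonnegative additive functions.
\end{definition}

For XOS valuations, Ghodsi et al.~\cite{GHSSY22} proved that $\frac15$-MMS allocations exist and that no ratio above $\frac12$ can be guaranteed. The positive result was raised to $\frac1{4.6}$ in~\cite{SS24}, to $\frac3{13}$ in~\cite{AMSS23} and to $\frac4{17}$ in~\cite{FG25}. Feige and Grinberg~\cite{FG26} passed $\frac14$ for sufficiently large $n$, with a ratio that tends to about $0.2768$. Most recently, Li and Sun~\cite{LS26} proved that $\frac5{16}$-MMS allocations exist for all $n$. To our knowledge, $\frac5{16}=0.3125$ is the best previous ratio, even for large $n$.

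\subsection{Our results}

Our main theorem takes the ratio for large $n$ past $\frac13$.

\begin{theorem}\label{thm:mms}
For every $\alpha<\frac4{11}$ there is an $n_\alpha$ such that every instance with $n\ge n_\alpha$ XOS agents has an $\alpha$-MMS allocation.
\end{theorem}

As in~\cite{FG26}, the proof applies to the anyprice share of Babaioff, Ezra and Feige~\cite{BEF21}.

\begin{definition}
The \emph{anyprice share} $\aps_i$ is the largest $t$ for which some distribution over sets $S$ with $v_i(S)\ge t$ contains each item with probability at most $1/n$. An allocation is \emph{$\alpha$-APS} if each agent $i$ gets value at least $\alpha\cdot\aps_i$.
\end{definition}

A uniformly random part of a maximin partition shows that $\aps_i\ge\mms_i$. So Theorem~\ref{thm:mms} follows from the next one.

\begin{theorem}\label{thm:aps}
For every $\alpha<\frac4{11}$ there is an $n_\alpha$ such that every instance with $n\ge n_\alpha$ XOS agents has an $\alpha$-APS allocation.
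\end{theorem}

We also improve the ratio that holds with no condition on $n$.

\begin{theorem}\label{thm:all}
Every instance with XOS agents has an $\frac8{25}$-APS allocation, and hence an $\frac8{25}$-MMS allocation.
\end{theorem}

Here $\frac8{25}=0.32$. The bound $\frac5{16}$ of~\cite{LS26} is stated for the MMS, and the previous bound stated for the APS and all $n$ is $\frac4{17}$~\cite{FG25}. Finally, we lower the bound on the gap between the two shares, which is about $3.61$ in~\cite{FG26}, to $2.75$.

\begin{theorem}\label{thm:gap}
For every $n$ and every XOS valuation, $\mms\ge\frac4{11}\aps$.
\end{theorem}

These are existence results. We make no claim about running time and do not try to keep $n_\alpha$ small. Whether $\frac12$ can be achieved remains open.

\section{Overview of our proof}

Scale the valuations so that each agent needs value $1$ and has APS equal to $T$. Each agent then has a fractional packing, of total weight $n$, of bundles worth $T$. For Theorem~\ref{thm:aps}, $T$ is slightly above $\frac{11}4$. We keep the overall plan of~\cite{FG26}: first identical valuations, then different valuations, and finally big items.

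\subsection{Identical valuations}

The greedy algorithm of~\cite{FG26} tracks the total value left in the bundles. We track only the value \emph{in excess of the target}. A bundle whose value has dropped below $1$ is of no further use, and with this potential we stop paying to protect it.

We first hand out single items and pairs that are good enough for some agent. After that, an averaging argument always finds an acceptable set that lowers the potential by at most $\frac32$. A pair can take one item out of each of two bundles, and each of them keeps excess at least $T-2$. So the algorithm succeeds if $2(T-2)\ge\frac32$, that is, if $T\ge\frac{11}4$.

\subsection{Different valuations, but large $n$}

With different valuations, the same argument bounds any weighted average of the losses. Exponential weights turn this into a bound for each agent, provided that no single step hurts her too much. To ensure that, we use a simplified form of the stealing idea of~\cite{FG26}: the few agents whom a step would hurt badly may later take back a small part of the chosen set. This handles the case in which many agents remain after the single items and pairs are gone.

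\subsection{Allowing for pairs and big items}

The main difficulty is that only a few agents may remain, and then there is no room for error terms. For $T<3$ this happens even without big items. If all agents have the same $n$ bundles, each made of three items worth $T/3$, then exactly $n$ disjoint acceptable sets exist.

We therefore reopen a bounded number of the earlier assignments. A remaining agent either still has many usable bundles, or can use almost any assigned pair together with some unassigned items. If many pairs are acceptable to many agents, we can choose who is left without a pair, and averaging over the candidates is enough. Otherwise a typical pair can be shared by two agents, and a short random chain of exchanges makes room for one more agent. Big items are handled by a simpler version of this argument.

\subsection{Any number of agents}

For Theorem~\ref{thm:all} we build on Li and Sun~\cite{LS26}. They remove single items and pairs, and then select bids for the remaining agents by maximizing a potential defined through exponential random variables. An agent may also reserve items, which protects them from rounding. That selection method, and the idea of capping bids, are theirs. We reprove the form that we need.

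The new ingredient is the price charged for items lost to pairs. We choose a \emph{maximum} collection of pairs. Exchanges of one pair for two, and of two pairs for three, show that the most harmful lost items are accompanied by less harmful ones. This holds for all but two agents, and those two can be given larger budgets.

\section{Related work}

Removing small acceptable sets before running a potential argument goes back to~\cite{GHSSY22,AMSS23,FG25}. Potentials that vanish below the target appear in~\cite{LS26} for $q$-partitioning valuations, where they are applied to allocated sets. Exponential weights and short augmentations of matchings are standard tools.

Better ratios are known for some subclasses of XOS. For submodular valuations, Ben Uziahu and Feige~\cite{BUF23} obtain $\frac{10}{27}$-MMS and $\frac13$-APS allocations. For XOS valuations with binary marginals, Chen et al.~\cite{CLLZ26} obtain $\frac12$-APS. For additive valuations and many agents, much stronger guarantees are possible; see~\cite{EG26,FG26b}. Boehmer~\cite{Boe26} bounds by $3$ the integrality gap of the configuration LP for identical submodular valuations. This is the ratio between APS and MMS, which Theorem~\ref{thm:gap} bounds by $\frac{11}4$ for the larger class XOS. For subadditive valuations, \cite{LS26} gives an MMS ratio of $\Omega(1/\log^*n)$.

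\section{Technical details}\label{sec:notation}

The proofs are in the appendix. Appendix~\ref{app:gap} proves Theorem~\ref{thm:gap}, and Appendices~\ref{app:diff}--\ref{app:big} prove Theorem~\ref{thm:aps}. Appendix~\ref{app:all} proves Theorem~\ref{thm:all} and can be read independently of the others. All of them use the following notation.

A \emph{packing} for agent $i$ is a finite family of bundles $S\subseteq\M$, with repetitions allowed. Each bundle has a weight $\lambda(S)>0$ and a nonnegative additive function $a_S$ with $a_S(A)\le v_i(A)$ for all $A\subseteq S$. The bundles containing any one item must have total weight at most $1$. Hence every nonnegative additive function $p$ satisfies
\begin{equation}\label{eq:load}
\sum_S\lambda(S)\,p(S)\le p(\M).
\end{equation}
The \emph{value} of a bundle is $a_S(S)$, and the \emph{weight} of the packing is $\sum_S\lambda(S)$. To \emph{delete} items is to remove them from the bundles, keeping $\lambda$ and $a_S$. To \emph{discard} a bundle is to remove it from the family. Discarding all bundles that meet a set $W$ lowers the weight by at most $|W|$. Weights may always be scaled down.

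We may assume that all shares are positive. Indeed, unless all of them are zero, an agent with share zero can be replaced by a copy of an agent with positive share. Given a number $T$, scale the valuations so that $\aps_i=T$ for all $i$. By the definitions of APS and XOS, each agent then has a packing of weight $n$ in which every bundle has value exactly $T$.

A set $A$ is \emph{acceptable} to $i$ if $v_i(A)\ge1$. An item is \emph{big} for $i$ if it is acceptable on its own. A packing is \emph{standard} if every bundle $S$ has value $T$ and $a_S(e)<1$ for all $e\in S$.

\appendix

\section{Gap between APS and MMS}\label{app:gap}

In this section $\frac{11}4\le T\le3$, and $\kappa=2(T-2)\ge\frac32$. A bundle is \emph{live} if its value is at least $1$. It is \emph{pair-free} if $a_S(A)<1$ for every $A\subseteq S$ with $|A|\le2$. A packing is pair-free if all its bundles are, and deleting items preserves this property. For the current packing of agent $j$, define her \emph{potential} and her \emph{prices} by
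\[
\Psi_j=\sum_S\lambda(S)\max\{a_S(S)-1,0\},\qquad
y_j(e)=\sum_{S\text{ live},\ S\ni e}\lambda(S)\,a_S(e).
\]
If $\Psi_j>0$, she has a live bundle. Deleting a set $A$ from some or all of her bundles lowers $\Psi_j$ by at most $y_j(A)$. In a pair-free packing, $y_j(e)\le1$ for all $e$.

\begin{lemma}\label{lem:credit}
If at most $2k$ items are deleted from a standard packing of weight at least $k+d$, the potential is still at least $\kappa d$.
\end{lemma}

\begin{proof}
A bundle that loses $r$ items has excess at least $\max\{T-1-r,0\}\ge(T-2)(2-r)$. The case $r=0$ uses $T\le3$. By~\eqref{eq:load}, the weighted sum of the numbers $r$ is at most $2k$. So the potential is at least $(T-2)(2(k+d)-2k)=\kappa d$.
\end{proof}

\subsection{Finding a cheap acceptable set}

\begin{lemma}\label{lem:cheap}
Let $S$ be a live pair-free bundle with function $a$. Let $y$ be additive, with $0\le y(e)\le1$ for all $e$ and $y(S)\le a(S)$. Then some $A\subseteq S$ has $a(A)\ge1$ and $y(A)\le\frac32$.
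\end{lemma}

\begin{proof}
Drop the items of value zero and order the others by increasing $y(e)/a(e)$. Every prefix then has price at most its value. Take the shortest prefix of value at least $1$. Write it as $X\cup\{b\}$, where $b$ is its last item, so $a(X)<1$. Let $z=a(b)$. If $z\le\frac12$, this prefix has price less than $\frac32$.

Suppose $z>\frac12$. Every other item is worth less than $1-z$. So the shortest prefix $X'$ of $X$ with $a(X')\ge1-z$ has $a(X')<2(1-z)$. Take $A=X'\cup\{b\}$.

If $y(b)\le z$, all ratios in $A$ are at most $1$, and $y(A)\le a(A)<2-z<\frac32$. If $y(b)>z$, then
\[
y(X)\le a(X)-(y(b)-z)\le a(X)\,(1+z-y(b)).
\]
The ratio of price to value is no larger on $X'$ than on $X$. Therefore
\[
y(A)\le y(b)+2(1-z)(1+z-y(b))\le1+2z(1-z)\le\tfrac32 .
\]
The middle step uses $y(b)\le1$ and $2(1-z)<1$.
\end{proof}

A \emph{claim} of an agent is a subset $A$ of one of her bundles $S$ with $a_S(A)\ge1$. We write $a_A$ for the function $a_S$ that comes with it. Note that $a_A(A)\le T\le3$.

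\begin{lemma}\label{lem:avg}
Let $J$ be a set of agents with pair-free packings, at least one of which has a live bundle. Given numbers $\omega_j>0$, some agent of $J$ has a claim $A$ with
\[
\sum_{j\in J}\omega_j\,y_j(A)\le\frac32\sum_{j\in J}\omega_j .
\]
\end{lemma}

\begin{proof}
Normalize so that $\sum_j\omega_j=1$, and let $y=\sum_j\omega_jy_j$. Then $y(e)\le1$ for all $e$. By~\eqref{eq:load},
\[
\sum_j\omega_j\sum_{S\text{ live for }j}\lambda(S)\,y(S)\le y(\M)=\sum_j\omega_j\sum_{S\text{ live for }j}\lambda(S)\,a_S(S).
\]
So some live bundle has $y(S)\le a_S(S)$. Apply Lemma~\ref{lem:cheap} to it.
\end{proof}

\subsection{Allocation algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $T=\frac{11}4$, so $\kappa=\frac32$. We need $n$ disjoint acceptable sets. While a big item remains, take it as one of the sets and discard the bundles containing it. The weight of the packing stays at least the number of sets still needed, and at the end the packing is standard.

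Next, while an acceptable pair remains, take it and delete its items. Suppose that $d$ sets are still needed after this. The packing is pair-free, and its potential is at least $\frac32d$ by Lemma~\ref{lem:credit}. Now repeatedly take the claim given by Lemma~\ref{lem:avg} and delete it. Each step lowers the potential by at most $\frac32$, so the potential is positive before each of the first $d$ steps.
\end{proof}

\section{Different valuations}\label{app:diff}

In Appendices~\ref{app:diff}--\ref{app:big} we fix $\frac{11}4<T<3$ and $0<\eta<1$, so $\frac32<\kappa<2$. To \emph{serve} agents is to give them disjoint sets, each worth at least $1-\eta$ to its recipient. All constants may depend on $T$ and $\eta$.

\subsection{Many agents and no acceptable pairs}

\begin{proposition}\label{prop:core}
There is an $n_0$ such that the following holds for $N\ge n_0$. If each of $N$ agents has a pair-free packing with bundle values at most $T$ and potential at least $\kappa N$, then all of them can be served.
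\end{proposition}

\begin{proof}
Choose $0<\beta\le1$ with $\frac32(1+\beta)^2<\kappa$. Let $H=N^{3/4}$ and $\theta=\beta/H$. In each step one agent makes a claim. Let $J$ be the set of agents who have not yet done so, and let $D_j$ be the total decrease of $\Psi_j$ so far. Put
\[
\Omega=\sum_{j\in J}e^{\theta D_j},\qquad \omega_j=\frac{e^{\theta D_j}}{\Omega}+\frac\beta N .
\]
Lemma~\ref{lem:avg} gives an agent $i\in J$ and a claim $A$ with
\begin{equation}\label{eq:step}
\sum_{j\in J}\omega_j\,y_j(A)\le\tfrac32(1+\beta)\le3 .
\end{equation}
Agent $i$ makes this claim and leaves $J$. Call $j\in J$ \emph{exposed} in this step if $y_j(A)>H$. Since $\omega_j\ge\beta/N$, at most $3N^{1/4}/\beta$ agents are exposed. An agent who is not exposed deletes $A$ from all her bundles. An exposed agent deletes $A$ only from the bundles $S$ with $a_A(A\cap S)>N^{-1/2}$.

\emph{The process does not get stuck.} By~\eqref{eq:load}, the bundles that an exposed agent changes have weight at most $3\sqrt N$. So she loses potential at most $6\sqrt N$, which is at most $H$ for large $N$. Thus every $j\in J$ loses at most $\min\{y_j(A),H\}$ in the step.

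We have $e^x\le1+(1+\beta)x$ for $0\le x\le\beta$. With~\eqref{eq:step}, this shows that a step multiplies $\Omega$ by at most $1+\frac32(1+\beta)^2\theta$. Initially $\Omega=N$. Hence at all times every $j\in J$ satisfies
\[
D_j\le\frac{\ln N}{\theta}+\frac32(1+\beta)^2N<\kappa N,
\]
provided that $N$ is large. So $\Psi_j>0$, and Lemma~\ref{lem:avg} applies in every step.

\emph{Overlaps are small.} Give each item to the last agent who claimed it. A later claim can meet $A$ only if its owner was exposed when $A$ was chosen and left $A$ in the relevant bundle. In that case the intersection has $a_A$-value at most $N^{-1/2}$. So the owner of $A$ loses at most $3N^{-1/4}/\beta$, which is at most $\eta$ for large $N$.
\end{proof}

\subsection{Few agents chosen from many}

\begin{lemma}\label{lem:pool}
For every $d\ge1$ there is a $q(d)$ with the following property. Suppose that at least $q(d)$ agents have standard packings of weight at least $k+d$, and let $L$ be a set of at most $2k$ items. Then some $d$ of these agents have pairwise disjoint claims that do not meet $L$.
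\end{lemma}

\begin{proof}
Delete $L$. While fewer than $d$ claims have been made and some agent without a claim has one of size two, let her make it, and delete its items. Suppose this stops after $u<d$ steps. The other agents, $q'$ in number, now have pair-free packings. By Lemma~\ref{lem:credit} their potentials are at least $\kappa(d-u)$. Scale down their weights so that equality holds.

Repeatedly apply Lemma~\ref{lem:avg} with $\omega_j=1$ to the agents without a claim, and delete the claim found. The total potential of these agents starts at $\kappa q'(d-u)$. In one step it drops by at most $\frac32q'+\kappa d$, where the second term accounts for the agent who leaves. If $q(d)\ge d+\kappa d/(\kappa-\frac32)$, this drop is at most $\kappa q'$. So the total is positive before each of the next $d-u$ steps.
\end{proof}

\subsection{Allowing for small intersections}

Fix an upper bound $C$ on the number of claims to be made, and let $Z=3C^2/\eta$. Two claims $A,B$ are \emph{compatible} if $a_A(A\cap B)\le\eta/C$ or $a_B(A\cap B)\le\eta/C$. A bundle $S$ \emph{avoids} a claim $A$ if $a_A(A\cap S)\le\eta/C$. In that case every claim inside $S$ is compatible with $A$.

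\begin{lemma}\label{lem:compat}
Consider at most $C$ claims of distinct agents.
\begin{enumerate}
\item If they are pairwise compatible, their owners can be served with subsets of the claims.
\item In any packing, the bundles that fail to avoid at least one of the claims have weight at most $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every two claims, remove their intersection from one in which it is worth at most $\eta/C$. This proves the first part. By~\eqref{eq:load}, the bundles that fail to avoid one given claim have weight at most $3C/\eta$. This proves the second.
\end{proof}

\section{Acceptable pairs}\label{app:pairs}

\begin{proposition}\label{prop:pairs}
There is an $n_1$ such that if $n\ge n_1$ agents have standard packings of weight $n$, then all of them can be served.
\end{proposition}

The rest of this section is the proof. Assign disjoint acceptable pairs to distinct agents until no more can be assigned. Call these agents \emph{holders}. Let $L$ be the set of assigned items, and call the other items \emph{free}. Let $d$ be the number of agents left without a pair, so $|L|=2(n-d)$.

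With $L$ deleted, these $d$ agents have pair-free packings. Their potentials are at least $\kappa d$ by Lemma~\ref{lem:credit}. If $d\ge n_0$, Proposition~\ref{prop:core} serves them with free items. So assume $1\le d<n_0$.

Some holders will give up their pairs, and we will make at most $C=5n_0$ pairwise compatible claims. These will use only free items and items of pairs that no longer belong to anyone. By Lemma~\ref{lem:compat}, it is enough that every agent ends up with either such a claim or an acceptable pair. Let $Z=3C^2/\eta$, and fix an integer $K>8Z+C$. Below, ``bundle'' refers to the original standard packings, and the \emph{free part} of $S$ is $S\setminus L$.

\subsection{Rich and poor agents}

An agent, whether or not she is a holder, is \emph{rich} if her bundles whose free part has value at least $1$ have weight more than $Z$. Otherwise she is \emph{poor}. By Lemma~\ref{lem:compat}, a rich agent can always claim the free part of a bundle that avoids all earlier claims. So rich agents without a pair are dealt with at the very end. It remains to deal with the poor agents without a pair. Let $h\le d$ be their number.

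A bundle $S$ is \emph{tight} if $|S\cap L|=2$ and its free part has value less than $1$. In a tight bundle, the two items of $L$ are together worth more than $T-1$, and each is worth less than $1$. This has three consequences:
\begin{itemize}
\item the two items form an acceptable pair;
\item each of them is worth more than $T-2>\frac34$, and so is the free part;
\item either of them together with the free part is a claim.
\end{itemize}

\begin{lemma}\label{lem:tight}
The tight bundles of a poor agent have weight at least $n-3Z$.
\end{lemma}

\begin{proof}
Her bundles with free part worth less than $1$ have weight at least $n-Z$. Each contains at least two items of $L$, because $T-1>1$. If those with three or more have weight $w$, then~\eqref{eq:load} gives $2(n-Z)+w\le|L|\le2n$. So $w\le2Z$.
\end{proof}

At any moment, the tight bundles of a poor agent that avoid all earlier claims have weight at least $n-4Z$. Each contains two items of $L$, so together they cover all but at most $8Z$ items of $L$. As long as at most $C$ holders have given up their original pairs, we get the following.
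\begin{quote}
$(*)$ Given a poor agent $i$ and any $K$ holders, one of these holders still has her original pair and is such that $i$ has a claim, compatible with all earlier ones, made of one item of that pair and free items.
\end{quote}
Call an assigned pair \emph{popular} if it is acceptable to at least $K$ holders. There are three cases.

\subsection{Allocations for cases 1 and 2}

\emph{Case 1: at least $K$ holders are rich.} For each poor agent without a pair, apply $(*)$ to the rich holders. The chosen holder gives up her pair and joins the rich agents who are dealt with at the end.

\emph{Case 2: at least $q(d)$ pairs are popular.} Apply Lemma~\ref{lem:pool} to their holders, with $k=n-d$. Let $h$ of them make disjoint claims on free items and give up their pairs. Match these $h$ popular pairs with the $h$ poor agents.

For each poor agent $i$ in turn, apply $(*)$ to $K$ holders who accept the pair matched with $i$. The chosen holder moves to that popular pair, and $i$ makes a claim using the pair that this holder gave up.

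In both cases, at most $2d\le C$ holders give up pairs and at most $2d\le C$ claims are made.

\subsection{Allocation for case 3}

Now fewer than $K$ holders are rich and fewer than $q(d)$ pairs are popular. Let $P$ be the set of poor holders, so $|P|>n-n_0-K$. We write $o(1)$ for quantities that tend to zero as $n\to\infty$, uniformly over instances. Denote the pair of a holder $u$ by $\{b_u,b_u'\}$.

Say that $u$ is \emph{open} to a poor agent $x$ if each of $b_u,b_u'$ lies in tight bundles of $x$ of total weight more than $\frac34$. By Lemma~\ref{lem:tight}, the amounts by which these weights fall short of $1$ sum to at most $6Z$ over $L$. So all but at most $24Z$ holders are open to $x$.

For each of the $h$ poor agents $i$ without a pair we run an independent \emph{trial}. Sample $l,l',j,m$ independently and uniformly from $P$. These four agents will give up their pairs, and items will be reassigned as follows.
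\[
\begin{array}{c|ccccc}
\text{recipient}&l&l'&j&m&i\\\hline
\text{item}&b_j&b_j'&b_m&b_{l'}&b_l
\end{array}
\]
In each column, if the holder of the item is open to the recipient $x$, sample a tight bundle $S_x$ of $x$ containing the item, with probability proportional to weight. The \emph{tentative claim} of $x$ is that item together with the free part of $S_x$. If the holder is not open to $x$, regard $S_x$ and the tentative claim as empty.

With probability $1-o(1)$, all of the following hold:
\begin{itemize}
\item the sampled agents, over all trials, are distinct;
\item in every column the holder is open to the recipient;
\item in every trial, neither $l$ nor $l'$ accepts the pair of $j$.
\end{itemize}
The last point holds because that pair is unlikely to be popular.

\begin{lemma}\label{lem:far}
With probability $1-o(1)$, every two tentative claims are compatible, except possibly those of $l$ and $l'$ in the same trial.
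\end{lemma}

\begin{proof}
Take any other two columns, from the same trial or from different trials. Inspection of the table shows that in one of them the holder $u$ is a random variable that is neither the holder nor the recipient in the other. Let $x$ be the recipient in the column of $u$. Condition on $x$ and on the other column, including its tentative claim $A$. Then $u$ is still uniform in $P$.

A tight bundle contains only two items of $L$. So any fixed item lies in $S_x$ with probability at most $\frac1{|P|}\cdot\frac43\cdot2$. The expectation of $a_A(A\cap S_x)$ is therefore at most $8/|P|$. Markov's inequality and a union bound over the at most $C^2$ pairs of columns finish the proof.
\end{proof}

It remains to separate $l$ from $l'$. Each of them needs only value $\frac14$ from her free part. For every tight bundle $S$, fix a free item $f(S)\in S$ of value at least $\frac14$, if there is one.

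Suppose that $f(S_l)$ is undefined. The free part of $S_l$ is worth more than $\frac34$ and all its items are worth less than $\frac14$. So the free items can be split into two sides that each contain value at least $\frac14$ of $S_l$. Agent $l'$ uses the side containing at least half the value of her own free part, and $l$ uses the other. The case in which $f(S_{l'})$ is undefined is symmetric. If both items are defined and differ, each agent takes her own. In all these cases the two tentative claims shrink to disjoint claims, and shrinking preserves compatibility with the others.

Call a trial \emph{blocked} if $j$ is open to both $l$ and $l'$, neither accepts the pair of $j$, and $f(S_l)$ and $f(S_{l'})$ are defined and equal.

\begin{lemma}\label{lem:blocked}
A trial is blocked with probability at most $\frac23$.
\end{lemma}

\begin{proof}
Condition on $j$. Let $\mu(e)$ be the probability that $j$ is open to $l$, that $l$ does not accept the pair of $j$, and that $f(S_l)=e$. Define $\mu'(e)$ in the same way for $l'$.

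If an agent does not accept the pair of $j$, none of her tight bundles contains both $b_j$ and $b_j'$. Her bundles containing $e$ have weight at most $1$, and $l,l'$ have the same distribution. Hence $\mu(e)+\mu'(e)\le\frac43$. By independence, the trial is blocked with probability
\[
\sum_e\mu(e)\mu'(e)\le\frac14\sum_e\bigl(\mu(e)+\mu'(e)\bigr)^2\le\frac14\cdot\frac43\cdot2=\frac23 .\qedhere
\]
\end{proof}

No trial is blocked with probability at least $3^{-h}\ge3^{-n_0}$. So for large $n$ there is an outcome in which no trial is blocked and all the events of probability $1-o(1)$ above occur. It gives pairwise compatible claims to the $h$ poor agents and to the $4h$ holders who gave up their pairs. Together with the claims of the rich agents, at most $5d\le C$ claims are made. This proves Proposition~\ref{prop:pairs}.\qed

\section{Big items}\label{app:big}

\begin{proof}[Proof of Theorem~\ref{thm:aps}]
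We may assume $\alpha>0$. Choose $\frac{11}4<T<\min\{3,1/\alpha\}$ and let $\eta=1-\alpha T$. A served agent then gets at least $\alpha$ times her APS.

Take a maximum matching between agents and items that are big for them. Let $W$ be the set of matched items and $d$ the number of unmatched agents, so $|W|=n-d$. An unmatched agent has no big item outside $W$. Discarding her bundles that meet $W$ leaves a standard packing of weight at least $d$, which we may scale to exactly $d$. If $d\ge n_1$, Proposition~\ref{prop:pairs} serves the unmatched agents with items outside $W$. So assume $1\le d<n_1$, and let $C=n_1$ and $Z=3C^2/\eta$.

Return to the original packings. Call an unmatched agent \emph{rich} if her bundles $S$ with $a_S(S\setminus W)\ge1$ have weight more than $Z$, and \emph{poor} otherwise. Consider a poor agent for whom exactly $u$ items of $W$ are not big. A bundle with $a_S(S\setminus W)<1$ contains either a big item or at least two of these $u$ items. Hence
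\[
n-Z\le(n-d-u)+\frac u2,
\]
and so $u\le2Z$.

Let $h$ be the number of poor agents, and suppose $h\ge1$. Let $Q$ be the set of matched agents whose item is big for every poor agent. Then $|Q|\ge n-d-2Zd$, which exceeds $q(d)$ for large $n$. No agent of $Q$ has a big item outside $W$, since otherwise the matching could be augmented. So after discarding the bundles that meet $W$, each agent of $Q$ has a standard packing of weight at least $d$. By Lemma~\ref{lem:pool} with $k=0$, some $h$ of them have disjoint claims outside $W$. They make these claims and pass their matched items to the poor agents.

Finally, each rich agent in turn claims $S\setminus W$ for a bundle $S$ that avoids all earlier claims and has $a_S(S\setminus W)\ge1$. There are $d\le C$ claims in total. By Lemma~\ref{lem:compat}, these bundles exist and all the claimants can be served.
\end{proof}

\section{Any number of agents}\label{app:all}

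In this section $T=\frac{25}8$, and every agent will get an acceptable set.

\subsection{Selecting bids}

This subsection is a self-contained version of the reservation theorem of Li and Sun~\cite{LS26}. For a finite nonnegative vector $w$, take independent exponential variables $E_j$ of mean $1$, and let $F(w)=\mathbb E\max_jw_jE_j$. The maximum of an empty family is $0$. If $w_j>0$, let $x_j$ be the probability that $w_jE_j$ is the maximum. Otherwise let $x_j=0$. Clearly $\sum_jx_j\le1$ and $0\le F(w)\le\sum_jw_j$.

\begin{lemma}\label{lem:race}
Let $w_{-j}$ be $w$ without coordinate $j$. For every $\theta\in[\frac12,1]$,
\[
F(w)-F(w_{-j})=w_jx_j\ge(2\theta-\theta^2)w_j-\theta^2\sum_{h\ne j}w_h .
\]
\end{lemma}

\begin{proof}
We may assume $w_j=1$. The equality follows from $\mathbb E\max\{E_j-t,0\}=\Pr[E_j>t]$ for $t\ge0$.

Let $r_1,\ldots,r_q$ be the other positive coordinates, let $R$ be their sum, and let $\ell=2\theta-\theta^2(1+R)$. Note that $\ell\le1/(1+R)$. We prove $x_j\ge\ell$ by induction on $q$. For $q\le1$ we have $x_j=1/(1+R)$. For $q\ge2$, let $x^{(h)}$ be the value of $x_j$ when $r_h$ is removed. Conditioning on which variable is smallest and using memorylessness gives
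\[
x_j=\frac{\sum_hx^{(h)}/r_h}{1+\sum_h1/r_h}\ge\frac{\ell\sum_h1/r_h+q\theta^2}{1+\sum_h1/r_h}.
\]
The inequality uses the induction hypothesis $x^{(h)}\ge\ell+\theta^2r_h$. The last expression is at least $\ell$ if $q\theta^2\ge\ell$, which holds whenever $q+R\ge3$. In the remaining case $q=2$ and $R<1$. Then $\rho=r_1r_2\le1$, and the recurrence gives
\[
x_j=\frac{R+2\rho}{(R+\rho)(1+R+\rho)}\ge\frac1{1+R}.\qedhere
\]
\end{proof}

An \emph{offer} of agent $i$ is a triple $(R,w,\phi)$. Here $R$ is a set of at most one \emph{reserved} item, $w$ is a nonnegative additive \emph{bid} that vanishes on $R$, and $\phi$ is a number. We require that $A\cup R$ be acceptable to $i$ whenever $w(A)\ge\phi-\max_ew(e)$. The \emph{gain} of the offer against a nonnegative additive function $p$ is
\[
\sum_{e:\,w(e)>0}\ \max_{1/2\le\theta\le1}\bigl[(2\theta-\theta^2)w(e)-\theta^2p(e)\bigr]-p(R)-\phi .
\]

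\begin{proposition}\label{prop:select}
Let each agent of a set $U$ have a finite menu of offers on a set $G$ of items. Suppose that the following holds whenever some agents other than $i$ have chosen offers with disjoint reserved sets: agent $i$ has an offer that neither reserves nor bids on their reserved items, and that has positive gain against the sum of their bids. Then the agents of $U$ have disjoint acceptable subsets of $G$.
\end{proposition}

\begin{proof}
A \emph{state} is a choice of offers by some of the agents, with disjoint reserved sets. Let $G'$ be the set of unreserved items of $G$. Choose a state that maximizes
\[
\Phi=\sum_{e\in G'}F\bigl((w_j(e))_j\bigr)-\sum_j\phi_j .
\]
By Lemma~\ref{lem:race} and $F(w)\le\sum_jw_j$, adding an offer as in the hypothesis raises $\Phi$ by at least its gain. So every agent takes part. Removing agent $j$ does not raise $\Phi$, and releasing her reserved item can only add to it. Hence $\sum_{e\in G'}w_j(e)x_{je}\ge\phi_j$, where $x_{je}$ is her winning probability on $e$.

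Round the shares $x_{je}$ as in~\cite{ST93}. Agent $j$ orders the items by decreasing $w_j$ and cuts her shares into consecutive slots of mass $1$, the last one possibly smaller. The shares form a fractional matching that saturates all full slots, so some integral matching saturates them too. The item matched to a slot is worth at least the fractional content of the next slot. Thus $j$ gets a set $A_j\subseteq G'$ with $w_j(A_j)\ge\phi_j-\max_ew_j(e)$, and $A_j\cup R_j$ is acceptable.
\end{proof}

\subsection{Offers from one bundle}

Let $O$ be a subset of a bundle with function $a$. Let $a_1\ge a_2$ be the two largest item values in $O$, and let $z=a(O)-a_1$. Assume that $a_1+a_2<1$ and $z>0$. Fix an item of value $a_1$ and call it the \emph{top} item. We use two kinds of offers on $O$.
\begin{itemize}
\item The \emph{plain offer with cap $t\in[a_2,a_1]$} reserves nothing. It has $w(e)=\min\{a(e),t\}/(z+t)$ and $\phi=(1+t)/(z+t)$.
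\item The \emph{reserving offer} reserves the top item. It has $w(e)=\frac58a(e)/z$ on the other items, and $\phi=\frac58(1-a_1+a_2)/z$.
\end{itemize}
The condition $w(A)\ge\phi-\max_ew(e)$ forces $a(A\cap O)\ge1$ in the first case. In the second it forces value at least $1-a_1$ from the items other than the top. So both are offers, and both satisfy $w(O)+\frac38|R|=1$.

The \emph{menu of $O$} consists of the reserving offer and the plain offers with those of the caps $a_2$, $1-a_1$ and $(1-a_1+a_2)/2$ that lie in $[a_2,a_1]$.

\begin{lemma}\label{lem:local}
Let $P=p(O)<1$. Some offer in the menu of $O$ has positive gain against $p$ under any one of the following conditions:
\begin{enumerate}
\item[(i)] $(1+a_2)P<z-1$;
\item[(ii)] $a(O)\ge\frac{17}8$ and $P<\frac38$;
\item[(iii)] $a(O)\ge\frac{17}8+a_2$ and $P<\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use cap $a_2$, with $\theta=1/(1+P)$ on every item. The gain is at least $\frac1{1+P}-\frac{1+a_2}{z+a_2}>0$.

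For the other two parts, let $p_1$ be the price of the top item and let $Q=P-p_1$. Suppose that $t\in[a_2,a_1]$ and $1-a_1+a_2\le2t$. Let $g_0$ be the gain of the plain offer with cap $t$, and $g_1$ the gain of the reserving offer. Take $\theta=\frac34$ on all items other than the top. On the top item take $\theta=\frac35$ in~\eqref{eq:g0a} and $\theta=\frac12$ in~\eqref{eq:g0b}. This gives
\begin{align}
g_0&\ge\frac{15}{16}-\frac{1+\frac{439}{400}t}{z+t}-\frac9{25}p_1-\frac9{16}Q,\label{eq:g0a}\\
g_0&\ge\frac{15}{16}-\frac{1+\frac{19}{16}t}{z+t}-\frac14p_1-\frac9{16}Q,\label{eq:g0b}\\
g_1&\ge\frac58\Bigl(\frac{15}{16}-\frac{2t}z\Bigr)-p_1-\frac9{16}Q.\label{eq:g1}
\end{align}
Write $x=8t$. All decimals below are exact.

(ii) If $a_1\le\frac35$, then $(1+a_2)P<\frac38(2-a_1)\le\frac98-a_1\le z-1$, and (i) applies. Otherwise take $t=1-a_1$, so that $x<3.2$ and $z\ge\frac98+t$. Add $88$ times~\eqref{eq:g0a} to $40$ times~\eqref{eq:g1}. The price terms total $71.68p_1+72Q<27$. Hence
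\[
88g_0+40g_1>\frac{1263}{16}-\frac{704+96.58x}{9+2x}-\frac{50x}{9+x}
=\frac{57.9375+108.0925x-38.705x^2}{(9+2x)(9+x)} .
\]
The numerator is concave, and it is positive at $x=0$ and at $x=3.2$. So $g_0>0$ or $g_1>0$.

(iii) Take $t=(1-a_1+a_2)/2$, so that $t\ge a_2$ and $z\ge\frac98+2t$. If $t\ge\frac14$, then $(1+a_2)P<\frac{1+t}2\le\frac18+2t\le z-1$, and (i) applies. Otherwise $x<2$ and $a_1>\frac12>t$. Add $8$ times each of~\eqref{eq:g0b} and~\eqref{eq:g1}. The price terms total $10p_1+9Q<5$. Hence
\[
8g_0+8g_1>\frac{115}{16}-\frac{64+9.5x}{9+3x}-\frac{10x}{9+2x}
=\frac{99+319x-94x^2}{16(9+3x)(9+2x)} .
\]
The numerator is concave, and it is positive at $x=0$ and at $x=2$.
\end{proof}

\subsection{Pricing the items lost to pairs}

While some agent has a big item, give it to her and discard all bundles that contain it. Let $n$ now be the number of remaining agents. Each of them has a standard packing of weight at least $n$.

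Choose a \emph{maximum} collection of disjoint acceptable pairs assigned to distinct agents. Let $k$ be its size, and let $U$ be the set of the other $N=n-k$ agents. Let $L$ be the set of assigned items, and let $G$ be the set of remaining items. No agent of $U$ accepts a pair inside $G$.

For $e\in L$, let $e^*$ be the other item of its pair. A \emph{partner} of $e$ for $i\in U$ is an item $f\in G$ such that $i$ accepts $\{e,f\}$. Let $C_i$ be the set of items of $L$ that have at least two partners for $i$. Call two agents of $U$ with the largest sets $C_i$ \emph{exceptional}, or all of $U$ if $N\le2$. The others are \emph{regular}.

\begin{lemma}\label{lem:prices}
Every $i\in U$ has a price function $\pi_i\colon L\to[\frac38,\frac58]$ with total at most $k$ such that:
\begin{enumerate}
\item[(a)] if $e$ has a partner for $i$, then $\pi_i(e)\ge\frac12$;
\item[(b)] if $i$ accepts a pair $\{e,f\}\subseteq L$, then $\pi_i(e)+\pi_i(f)\ge\frac78$;
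\item[(c)] if $i$ is regular and $e\in C_i$, then $\pi_i(e)=\frac58$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an exceptional agent take $\pi_i\equiv\frac12$. Now let $i$ be regular, let $j,l$ be the exceptional agents, and set
\[
\pi_i(e)=\tfrac12+\tfrac18\mathbf 1[e\in C_i]-\tfrac1{16}\mathbf 1[e^*\in C_j]-\tfrac1{16}\mathbf 1[e^*\in C_l].
\]
The total is at most $k$, because $|C_i|\le\min\{|C_j|,|C_l|\}$.

If $e^*\in C_u$ for some $u\in U$, then $e$ has no partner for any other agent of $U$. Otherwise that agent could take $e$ with a partner, and $u$ could take $e^*$ with a different partner. This would replace one pair by two. Parts (a) and (c) follow.

For (b), suppose that $i$ accepts $\{e,f\}$, that $e^*\in C_j$ and that $f^*\in C_l$. By the previous paragraph $f^*\ne e$, so $e$ and $f$ lie in different pairs. Give $\{e,f\}$ to $i$, and give $e^*$ to $j$ and $f^*$ to $l$ with distinct partners. This replaces two pairs by three, which is impossible. The same holds with $j$ and $l$ exchanged. So at most two of the four possible discounts apply to $e$ and $f$.
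\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

In any bundle of an agent of $U$, the second most valuable item of $G$ is worth less than $\frac12$. There are finitely many bundles, so we can fix $s\in[\frac43,\frac32)$ such that all these values are at most $s-1$. Let $s_i=s$ for exceptional agents and $s_i=1$ for regular ones.

The menu of agent $i$ consists of all triples $(R,s_iw,s_i\phi)$, where $(R,w,\phi)$ is in the menu of some $O\subseteq S\cap G$ and $S$ is one of her bundles. These triples are offers. The gain of such an offer against $p$ is $s_i$ times the gain of $(R,w,\phi)$ against $p/s_i$. Its total bid plus $\frac38|R|$ is at most $s_i$.

We check the hypothesis of Proposition~\ref{prop:select}. Fix $i\in U$ and offers of some other agents, and let $p$ be the sum of their bids. Charge $\pi_i(e)$ for an item of $L$, charge $\frac38$ for a reserved item, and charge $p(e)$ for any other item of $G$. The charges total at most
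\[
k+\sum_{j\in U\setminus\{i\}}s_j\le k+(N-1)+2(s-1)<n .
\]
By~\eqref{eq:load}, some bundle $S$ of $i$ has total charge less than $1$.

Let $a=a_S$. Let $B$ be the set of items of $S$ that are in $L$ or reserved, and let $O=S\setminus B$. Every item of $B$ is charged at least $\frac38$, so $|B|\le2$ and $a(O)>1$. Define $a_1,a_2,z$ for $O$ as above, and let $P=p(O)/s_i$. Then $a_1+a_2<1$, $z>0$, and
\[
z-1=\tfrac{17}8-a(B)-a_1 .
\]
It suffices to verify one of the conditions of Lemma~\ref{lem:local}.

Call $e\in B$ \emph{mild} if $a(e)+a_1<1$. Reserved items are mild, because they lie in $G$. An item that is not mild lies in $L$ and has a partner, so it is charged at least $\frac12$. If moreover $a(e)+a_2\ge1$, then $e\in C_i$.

\emph{Case 1: $B=\varnothing$.} Here $z-1>1+a_2$ and $P<1$, so (i) holds.

\emph{Case 2: $B=\{e\}$ and $e$ is mild.} Here $z-1>\frac98$ and $(1+a_2)P<\frac32\cdot\frac58$, so (i) holds.

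\emph{Case 3: $B=\{e\}$ and $e$ is not mild.} Here $a(O)>\frac{17}8$ and $p(O)<\frac12$. If $i$ is exceptional, then $P<\frac38$ because $s\ge\frac43$. If $i$ is regular and $a(e)+a_2\ge1$, then $P<\frac38$ by (c). In both situations (ii) holds. Otherwise $a(e)<1-a_2$, so $a(O)>\frac{17}8+a_2$ and (iii) holds.

\emph{Case 4: $B=\{e,f\}$.} The total charge is less than $1$, so one of the two items, say $f$, is mild. If $e$ is also mild and $a(e)+a(f)<1$, then $a(B)+a_1<\frac32$. So $z-1>\frac58$ while $P<\frac14$, and (i) holds.

Otherwise $e$ and $f$ are charged at least $\frac78$ together. This is clear if $e$ is not mild. If $a(e)+a(f)\ge1$, the two items are not both in $G$. The bound then follows from (b) if both are in $L$, and from (a) if one is reserved. So $p(O)<\frac18$. Since $f$ is mild, we also have $z-1>\frac98-a(e)$.

If $i$ is exceptional, then $(1+a_2)P\le p(O)<\frac18<z-1$. If $i$ is regular, then $e\notin C_i$, since otherwise the charge would be at least $\frac58+\frac38$. Hence $a(e)+a_2<1$, and $z-1>\frac18+a_2>(1+a_2)P$. Either way (i) holds.

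Proposition~\ref{prop:select} now gives the agents of $U$ disjoint acceptable subsets of $G$. Every other agent has an acceptable item or pair. Since $1/T=\frac8{25}$, this is an $\frac8{25}$-APS allocation.\qed

\end{document}
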